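\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Logarithmic stability for cracks with impedance,\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Alessandrini and Sincich that a crack with impedance in an $n$-dimensional conductor, $n\ge3$, depends on the Dirichlet-to-Neumann map with a single-logarithm modulus of continuity. We use two energy estimates for an explicit dipole and one chain of balls, which is stopped as soon as its distances from the two cracks cease to be comparable. Neither boundary regularity of solutions nor the Green's function of the cracked body is needed.
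\end{abstract}

{\small{\bf Keywords}: inverse crack problem, Robin condition, stability, dipoles.}

{\small{\bf 2020 Mathematics Subject Classification}: 35R30, 35R25, 31B20.}

\section{Introduction}

Let a conductor of unit conductivity occupy a domain $\Omega\subset\R^n$, $n\ge3$, and let $\Sigma\subset\Omega$ be a crack, that is, a compact piece of a hypersurface with unit normal $\nu$. A voltage $g$ applied at the boundary produces a potential $u$ which solves
\begin{equation}\label{bvp}
\left\{
\begin{array}{ll}
\Delta u=0, & \mbox{in }\Omega\setminus\Sigma,\\
\pm\,\partial_\nu u^\pm=\gamma^\pm u^\pm, & \mbox{on }\Sigma,\\
u=g, & \mbox{on }\partial\Omega .
\end{array}
\right.
\end{equation}
The sign $+$ refers to the face of $\Sigma$ towards which $\nu$ points, the sign $-$ to the other face, and $\gamma^\pm\ge0$ are the impedances of the two faces. The inverse problem is to find $\Sigma$, without knowing $\gamma^\pm$, from the Dirichlet-to-Neumann (D-N) map $\Lambda$, which takes $g$ to the current through $\partial\Omega$.

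The subject goes back to Friedman and Vogelius \cite{FV} and is surveyed in \cite{BV}. For three-dimensional bodies, Alessandrini and DiBenedetto \cite{ADB} studied finitely many measurements, and Eller \cite{E} proved uniqueness from full boundary data by Isakov's method of singular solutions \cite{Is}. Alessandrini and Sincich \cite[Theorem 2.4]{AS} then showed that, under a priori bounds on two cracks,
\[
\|\Lambda_1-\Lambda_2\|\le\eps\quad\Longrightarrow\quad d_H(\Sigma_1,\Sigma_2)\le C|\log\eps|^{-\eta}.
\]

Our purpose is to prove this theorem in a simpler way. The proof in \cite{AS}, the only one known to us, adapts the scheme of Alessandrini and Di Cristo \cite{ADC} for inclusions. A function $f$ of two poles is small outside $\Omega$, its smallness is carried inwards by the three spheres inequality, and the outcome is compared with the blow-up of $f$ near the defects. We keep this scheme. In \cite{AS} it rests on regularity estimates at the edge of the crack, an integration by parts across two intersecting cracks, pointwise asymptotics of Robin functions, and a comparison of $d_H$ with a distance defined through accessible points. Asymptotics and metric lemmas of the same kind are used in later work on inclusions, see \cite{ADMR} and the recent \cite{FMRS}. We need none of these four ingredients. The argument has three steps.

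\vskip 0.3cm
{\bf First step}
\vskip 0.3cm
We take the potentials of free dipoles as boundary voltages. By the Dirichlet principle the resulting function $f$ splits as $S_{\Sigma_1}-S_{\Sigma_2}$, where $S_\Sigma(y,w)$ involves \emph{one crack only} and is harmonic as long as the poles $y,w$ are off that crack.

\vskip 0.3cm
{\bf Second step}
\vskip 0.3cm
We show that $S_\Sigma(y,y)$ is comparable to $\dist(y,\Sigma)^{-n}$ for \emph{every} $y$ close to $\Sigma$, including those near the edge. The upper bound comes from one divergence-free field and the lower bound from one test function. Hence $f(y,y)$ is large whenever $y$ is much closer to one crack than to the other.

\vskip 0.3cm
{\bf Third step}
\vskip 0.3cm
Let $P\in\Sigma_1$, say, realize $d=d_H(\Sigma_1,\Sigma_2)$. We walk towards $P$ from outside $\Omega$ along a chain of $O(1+|\log d|)$ balls, built with no regard to $\Sigma_2$. We stop at the first centre that is much closer to one crack than to the other, whichever crack this may be. Until then the balls avoid both cracks, so smallness propagates, and at that centre $f$ is large. Thus we never have to ask whether $P$ can be reached in the complement of $\Sigma_1\cup\Sigma_2$.

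\vskip 0.3cm
The first two steps are a quantitative form of Ikehata's probe method. For insulating cracks, the energy identity and the idea of proving blow-up at interior points of the crack by a test function, instead of by asymptotics, are due to him, see \cite{Ik1} and \cite[Section 2.1]{Ik2}. Dipoles were used to locate cracks by Br\"uhl, Hanke and Pidcock \cite{BHP}. Chains of geometrically shrinking balls are standard, see \cite{ABRV,ADC}, and \cite[Section 3.2]{W} for a construction close to ours. A path is also stopped, at a fixed distance from a crack, in the proof of \cite[Lemma 4.3]{AS}. What we have not found in earlier work is the two-sided bound, uniform up to the edge, and the scale-invariant stopping rule which it makes possible.

\section{The main result}

\subsection{Notation and definitions}

We write $x=(x',x_n)=(x'',x_{n-1},x_n)$. Open balls in $\R^{n-1}$, $\R^n$ and $\R^{2n}$ are denoted by $B'_r$, $B_r$ and $\B_r$, the centre being the origin unless it is indicated. Surface measure is $\sigma$, the Hausdorff distance is $d_H$, and all functions are real valued. We fix constants $M\ge1$, $0<r_0\le D$ and $\overline\gamma>0$.

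\begin{definition}\label{defsurface}
A compact connected hypersurface $\Gamma$ without boundary is \emph{admissible} if every $P\in\Gamma$ is the origin of orthonormal coordinates in which
\begin{equation}\label{chart}
\Gamma\cap B_{r_0}=\{x\in B_{r_0}: x_n=\varphi(x')\},
\end{equation}
where $\varphi\in C^1(B'_{r_0})$, $\varphi(0)=0$, $\nabla\varphi(0)=0$ and $|\nabla\varphi|\le M$.
\end{definition}

\begin{definition}\label{defcrack}
Let $\Sigma$ be a nonempty closed subset of an admissible $\Gamma$, and let $\partial\Sigma$ be its boundary in $\Gamma$. We call $\Sigma$ an \emph{admissible crack} if for every $P\in\partial\Sigma$ the coordinates in \eqref{chart} can be chosen so that
\begin{equation}\label{edge}
\Sigma\cap B_{r_0}=\{x\in\Gamma\cap B_{r_0}: x_{n-1}\ge\psi(x'')\},
\end{equation}
where $\psi(0)=0$ and $\psi$ has Lipschitz constant at most $M$.
\end{definition}

By the Jordan--Brouwer theorem, $\R^n\setminus\Gamma$ has two components, both with boundary $\Gamma$. We denote the bounded one by $\Omega^-$ and its outer unit normal by $\nu$. The traces on $\Gamma$ from $\Omega^-$ and from the other side are $v^-$ and $v^+$.

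\subsection{The D-N map}

Let $\Omega\supset\Gamma$ be a bounded Lipschitz domain. For $u,v\in H^1(\Omega\setminus\Sigma)$ put
\[
b(u,v)=\int_\Sigma(\gamma^+u^+v^++\gamma^-u^-v^-)\,d\sigma,\qquad
a(u,v)=\int_{\Omega\setminus\Sigma}\nabla u\cdot\nabla v\,dx+b(u,v).
\]
Weak solutions of \eqref{bvp} are the minimizers of $a(u,u)$ with $u|_{\partial\Omega}=g$. The D-N map is the symmetric operator $\Lambda:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ such that
\begin{equation}\label{DN}
\langle\Lambda g,g\rangle=\min\{a(u,u): u\in H^1(\Omega\setminus\Sigma),\ u|_{\partial\Omega}=g\}.
\end{equation}

\subsection{Assumptions and a priori information}\label{assumptions}

{\bf The domain and the crack.} The domain $\Omega$ is of Lipschitz class with constants $r_0,M$, its boundary is connected, and $\diam\Omega\le D$. The crack $\Sigma$ is admissible, with $\Gamma\subset\Omega$.

\medskip\noindent
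{\bf The impedances.} The functions $\gamma^\pm$ are measurable and $0\le\gamma^\pm\le\overline\gamma$.

\medskip
The \emph{a priori data} are $n,r_0,M,D,\overline\gamma$. The letters $c,C$ denote positive constants which depend only on them and may change from line to line.

The connected set $\partial\Omega$ misses $\Gamma$ and contains a highest point of $\overline\Omega$, so it lies in the unbounded component of $\R^n\setminus\Gamma$. Hence $\overline{\Omega^-}\subset\Omega$. We set $\Omega^+=\Omega\setminus\overline{\Omega^-}$.

\subsection{The stability estimate}

\begin{theorem}\label{main}
Let $\Omega$ and $(\Gamma_i,\Sigma_i,\gamma_i^\pm)$, $i=1,2$, be as in Section \ref{assumptions}, and let $\Lambda_1,\Lambda_2$ be the two D-N maps. There are $C,\eta>0$, depending only on the a priori data, such that for $0<\eps<1$ the inequality
\begin{equation}\label{error}
\|\Lambda_1-\Lambda_2\|_{\mathcal L(H^{1/2}(\partial\Omega),H^{-1/2}(\partial\Omega))}\le\eps
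\end{equation}
implies
\[
d_H(\Sigma_1,\Sigma_2)\le C|\log\eps|^{-\eta}.
\]
\end{theorem}

\begin{remark}\rm
This contains \cite[Theorem 2.4]{AS}, where the necessary restriction to small $\eps$ is understood. There $\Gamma$ is diffeomorphic to a sphere, $\varphi,\psi$ obey $C^{1,\alpha}$ bounds and $\gamma^\pm$ are Lipschitz. Our assumptions follow once $M$ is replaced by $\max\{1,M,M/r_0\}$, $D$ by $\max\{D,r_0\}$ and each crack by its closure, which changes neither $\Lambda$ nor $d_H$. As in \cite{AS}, no lower bound on $\dist(\Sigma,\partial\Omega)$ is imposed. We do not discuss the variants for other boundary data stated in that paper.
\end{remark}

\section{The direct problem}

The two lemmas of this section concern a single crack and are proved in Section \ref{secdirect}. The first lists what we use of Definitions \ref{defsurface} and \ref{defcrack}. Put
\[
r_1=\frac{r_0}{4M},\qquad \kappa=\frac1{16M^2}.
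\]

\begin{lemma}\label{geo}
Let $P\in\Gamma$ and $0<r\le r_1$.
\begin{description}
\item[i)] $\sigma(\Gamma\cap B_r(P))\ge cr^{n-1}$. Moreover $\sigma(\Gamma\cap B_t(x))\le Ct^{n-1}$ for all $x\in\R^n$, $t>0$.
\item[ii)] $\nu\cdot\nu(P)\ge\kappa$ on $\Gamma\cap B_r(P)$, and $\dist(P+r\nu(P),\Gamma)\ge\kappa r$.
\item[iii)] If $P\in\Sigma$, there is $z\in\Sigma$ with $|z-P|\le r$ and $\Gamma\cap B_{\kappa r}(z)\subset\Sigma$.
\end{description}
\end{lemma}

Let $V=\{v\in H^1(\Omega\setminus\Sigma): v|_{\partial\Omega}=0\}$, and let $V^*$ be the space of linear functionals $\ell$ on $V$ for which
\[
\|\ell\|=\sup\{|\ell(v)|: v\in V,\ a(v,v)\le1\}<\infty .
\]
It is the dual of the completion of $V/\{v:a(v,v)=0\}$ with respect to $a$. Thus it is a Hilbert space, whose scalar product we denote by $(\cdot,\cdot)$. To a function $p$ which is smooth near $\Sigma$ we associate the functional
\begin{equation}\label{ell}
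\ell_p(v)=b(p,v)+\int_\Sigma\partial_\nu p\,(v^--v^+)\,d\sigma,\qquad v\in V,
\end{equation}
where $p^\pm=p$ in the definition of $b$.

\begin{lemma}[The energy identity]\label{energy}\
\begin{description}
\item[i)] If $J\in C^1(\overline\Omega;\R^n)$, $\dive J=0$ and $J=\nabla p$ on $\Sigma$, then $\ell_p\in V^*$ and
\[
\|\ell_p\|^2\le b(p,p)+\int_\Omega|J|^2dx.
\]
\item[ii)] If $p,q$ are harmonic near $\overline\Omega$, then $\ell_p,\ell_q\in V^*$ and
\[
\langle\Lambda p,q\rangle=\int_\Omega\nabla p\cdot\nabla q\,dx+b(p,q)-(\ell_p,\ell_q).
\]
\end{description}
\end{lemma}

\section{Singular solutions}

We now state the bounds on $f$ and deduce Theorem \ref{main} from them. Our singular solutions are the dipoles
\[
p_y^j(x)=\frac{x_j-y_j}{|x-y|^n},\qquad j=1,\dots,n,
\]
which are harmonic in $x$ and in $y$ for $x\ne y$. Write $\delta(y)=\dist(y,\Sigma)$ and $\ell_y^j=\ell_{p_y^j}$. For $y,w\in\R^n\setminus\Sigma$ define
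\begin{equation}\label{S}
S_\Sigma(y,w)=\sum_{j=1}^n\Big((\ell_y^j,\ell_w^j)-b(p_y^j,p_w^j)\Big).
\end{equation}
Given two cracks, each with its own impedances, we set $\delta_i=\dist(\cdot,\Sigma_i)$ and
\[
f=S_{\Sigma_1}-S_{\Sigma_2}.
\]
By Lemma \ref{energy} ii),
\begin{equation}\label{outside}
f(y,w)=\sum_{j=1}^n\langle(\Lambda_2-\Lambda_1)p_y^j,p_w^j\rangle\qquad\mbox{for }y,w\notin\overline\Omega .
\end{equation}

\subsection{Upper bound and propagation of smallness}

\begin{proposition}\label{upper}
The function $S_\Sigma$ is well defined and harmonic in the open set $(\R^n\setminus\Sigma)^2\subset\R^{2n}$, and
\[
|S_\Sigma(y,w)|\le C\,\delta(y)^{-n/2}\delta(w)^{-n/2}.
\]
\end{proposition}

Harmonicity in $2n$ variables lets us move both poles at once. We do so with two familiar tools.

\begin{lemma}[Three spheres]\label{three}
If $u$ is bounded and harmonic in $\B_{25\rho}$, then
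\[
\sup_{\B_{4\rho}}|u|\le C\Big(\sup_{\B_\rho}|u|\Big)^{1/2}\Big(\sup_{\B_{25\rho}}|u|\Big)^{1/2}.
\]
\end{lemma}

\begin{lemma}[The chain]\label{chain}
Let $P\in\Sigma$, $0<h\le r_1$ and $0<\lambda<1$. There are points $y_0,\dots,y_N\notin\Sigma$ such that $2D\le|y_0-x|\le4D$ for all $x\in\Omega$, and
\[
|y_{k+1}-y_k|\le\lambda\,\delta(y_k),\qquad |y_N-P|\le h,\qquad N\le C_\lambda\Big(1+\log\frac{r_1}h\Big),
\]
where $C_\lambda$ depends only on $\lambda$ and the a priori data.
\end{lemma}

These three statements are proved in Section \ref{secupper}.

\subsection{Lower bound}

\begin{proposition}\label{lower}
There is $\overline\delta>0$, depending only on the a priori data, such that
\[
S_\Sigma(y,y)\ge c\,\delta(y)^{-n}\qquad\mbox{whenever }0<\delta(y)\le\overline\delta .
\]
\end{proposition}

The proof occupies Section \ref{seclower}.

\begin{corollary}\label{gap}
There is $0<\theta\le r_1/D$, depending only on the a priori data, such that if $y\notin\Sigma_1\cup\Sigma_2$ and
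\begin{equation}\label{stop}
\min\{\delta_1(y),\delta_2(y)\}\le\theta\max\{\delta_1(y),\delta_2(y)\},
\end{equation}
then $|f(y,y)|\ge c\,\delta_1(y)^{-n}$.
\end{corollary}

\begin{proof}
Note that $\theta\le r_1/D\le1/4$. Let $t$ and $T$ be the minimum and the maximum in \eqref{stop}. Both cracks lie in $\Omega$, so $T\le t+D\le T/2+D$, whence $t\le2\theta D$. If $2\theta D\le\overline\delta$, we may apply Proposition \ref{lower} to the nearer crack and Proposition \ref{upper} to the other one. This gives
\[
|f(y,y)|\ge ct^{-n}-CT^{-n}\ge(c-C\theta^n)\,t^{-n}.
\]
It remains to take $\theta$ small and to recall that $t\le\delta_1(y)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d=d_H(\Sigma_1,\Sigma_2)\le D$. We may suppose that $d>0$ and that $d=\delta_2(P)$ for some $P\in\Sigma_1$. Apply Lemma \ref{chain} to $\Sigma_1$ and $P$, with
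\[
h=\theta d/2,\qquad\lambda=\theta/50 .
\]
Condition \eqref{stop} fails at $y_0$, because $2D\le\delta_i(y_0)\le4D$ and $\theta\le1/4$. It holds at $y_N$, because $\delta_1(y_N)\le\theta d/2$ and $\delta_2(y_N)\ge d-h\ge d/2$. Let $m$ be the first index at which it holds. For $0\le k\le m$ put
\[
Y_k=(y_k,y_k),\qquad\rho_k=\lambda\,\delta_1(y_k),\qquad\mu_k=\rho_k^n\sup_{\B_{\rho_k}(Y_k)}|f| .
\]

Let $k<m$. As \eqref{stop} fails at $y_k$, both $\delta_1(y_k)$ and $\delta_2(y_k)$ exceed $\theta\delta_1(y_k)=50\rho_k$. By Proposition \ref{upper}, $f$ is harmonic in $\B_{25\rho_k}(Y_k)$ and $|f|\le C\rho_k^{-n}$ there. From $|y_{k+1}-y_k|\le\rho_k$ we get $\rho_{k+1}\le2\rho_k$ and $|Y_{k+1}-Y_k|\le\sqrt2\rho_k$, so that
\[
\B_{\rho_{k+1}}(Y_{k+1})\subset\B_{4\rho_k}(Y_k).
\]
In particular $\mu_0,\dots,\mu_m$ are well defined and $y_m\notin\Sigma_1\cup\Sigma_2$. Lemma \ref{three} now gives $\mu_{k+1}\le C\mu_k^{1/2}$.

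Since $\rho_0\le D$, for $(y,w)\in\B_{\rho_0}(Y_0)$ both poles are at distance at least $D$ from $\Omega$. The norms of $p_y^j,p_w^j$ in $H^1(\Omega)$, and hence in $H^{1/2}(\partial\Omega)$, are then at most $C$. By \eqref{error} and \eqref{outside}, $\mu_0\le C\eps$.

Thus $\mu_0\le K\eps$ and $\mu_{k+1}\le(K\mu_k)^{1/2}$ with one constant $K$ depending only on the a priori data. By induction and by Corollary \ref{gap} at $y_m$,
\[
c\lambda^n\le\rho_m^n|f(y_m,y_m)|\le\mu_m\le K\eps^{2^{-m}}.
\]
Taking logarithms and using the bound on $N$, we find
\[
|\log\eps|\le C\,2^m\le C\,2^N\le Cd^{-\beta},\qquad\beta=C_\lambda\log2 .
\]
This is the assertion, with $\eta=1/\beta$.
\end{proof}

\section{The direct problem, proofs}\label{secdirect}

\begin{proof}[Proof of Lemma \ref{geo}]
Use the coordinates \eqref{chart} at $P$. For $t\le r_1$ the graph $G_t$ of $\varphi$ over $B'_t$ is connected, and $\Gamma\cap B_t\subset G_t\subset\Gamma\cap B_{2Mt}$.

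i) These inclusions give both bounds for balls centred on $\Gamma$ with radius at most $r_1$, and hence the upper bound for all balls with $t\le r_1/2$. As $\diam\Gamma\le D$, at most $C$ balls of radius $r_1/2$ cover $\Gamma$. So $\sigma(\Gamma)\le C$, which settles the case $t>r_1/2$.

ii) We have $\nu(P)=\pm e_n$ and $|\nu\cdot e_n|\ge1/(2M)$ on $G_r$. The first claim follows because $\nu$ is continuous and $G_r$ is connected. For the second, $\Gamma$ lies in the union of $\{|x_n|\le M|x'|\}$ and $\{|x|\ge r_0\}$, and the distance of $\pm re_n$ from either set is at least $r/(2M)$.

iii) If $B_{r/2}(P)$ misses $\partial\Sigma$, so does the connected set $G_{r/(4M)}$, which therefore lies in $\Sigma$. In this case take $z=P$. Otherwise pass to the coordinates \eqref{edge} at a point of $\partial\Sigma\cap B_{r/2}(P)$, and let $z$ be the point of the graph with $z''=0$, $z_{n-1}=r/(4M)$. Then $|z|\le r/2$, so $|z-P|\le r$. Every $x\in\Gamma\cap B_{\kappa r}(z)$ lies in $B_{r_0}$ and satisfies
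\[
x_{n-1}-\psi(x'')\ge\frac r{4M}-(1+M)\kappa r>0,
\]
so it belongs to $\Sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{energy}]
i) Let $v\in V$ and apply the divergence theorem to $vJ$ in $\Omega^-$ and in $\Omega^+$. Since $v=0$ on $\partial\Omega$ and $v^+=v^-$ on $\Gamma\setminus\Sigma$, we obtain
\begin{equation}\label{flux}
\ell_p(v)=b(p,v)+\int_{\Omega\setminus\Sigma}J\cdot\nabla v\,dx .
\end{equation}
The claim follows from the Cauchy--Schwarz inequality.

ii) We may take $J=\nabla p$, and \eqref{flux} becomes $\ell_p(v)=a(p,v)$. By \eqref{DN},
\[
\langle\Lambda p,p\rangle=\inf_{v\in V}a(p+v,p+v)=a(p,p)+\inf_{v\in V}\big(2\ell_p(v)+a(v,v)\big)=a(p,p)-\|\ell_p\|^2 .
\]
This is the identity for $q=p$. Both of its sides are symmetric bilinear forms, so the general case follows by polarization.
\end{proof}

\section{Proof of Proposition \ref{upper} and of the related lemmas}\label{secupper}

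\subsection{The upper bound}

\begin{proof}[Proof of Proposition \ref{upper}]
Fix $y\notin\Sigma$ and write $\delta=\delta(y)$. We split $\Sigma$ by the shells $2^k\delta\le|x-y|<2^{k+1}\delta$ and use Lemma \ref{geo} i):
\begin{equation}\label{bbound}
\sum_jb(p_y^j,p_y^j)\le2\overline\gamma\int_\Sigma|x-y|^{2-2n}d\sigma(x)\le C\sum_{k\ge0}(2^k\delta)^{1-n}\le C\delta^{1-n}.
\end{equation}
The integral is also at most $\sigma(\Gamma)\delta^{2-2n}$. Using this for $\delta\ge1$ and \eqref{bbound} for $\delta\le1$, we have $b(p_y^j,p_y^j)\le C\delta^{-n}$ in all cases.

Next we remove the pole of $\nabla p_y^j$ without creating any divergence. Fix a smooth function $\chi$ with $\chi=0$ on $[0,1/4]$ and $\chi=1$ on $[1/2,\infty)$, and put
\[
E(x)=\chi(|x|)\frac{x}{|x|^n},\qquad J^j=\nabla E_j-(\dive E)\,e_j .
\]
The smooth radial field $E$ is a gradient, so $\dive J^j=\Delta E_j-\partial_j\dive E=0$. For $|x|>1/2$ we have $\dive E=0$ and $J^j=\nabla p_0^j$, which is homogeneous of degree $-n$. In particular $J^j\in L^2(\R^n)$. Hence the field
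\[
J(x)=\delta^{-n}J^j\Big(\frac{x-y}\delta\Big)
\]
is smooth and divergence free, equals $\nabla p_y^j$ on $\Sigma$, and satisfies $\int_{\R^n}|J|^2\le C\delta^{-n}$. Lemma \ref{energy} i) gives $\ell_y^j\in V^*$ and
\begin{equation}\label{ellbound}
\|\ell_y^j\|^2\le C\delta(y)^{-n}.
\end{equation}
The bound on $S_\Sigma$ follows from the Cauchy--Schwarz inequality for $(\cdot,\cdot)$ and for $b$.

It remains to check harmonicity. Differentiating under the integral sign, we see that $b(p_y^j,p_w^j)$ and $\ell_y^j(v)$, for fixed $v\in V$, are harmonic in $y\notin\Sigma$. By the Riesz theorem, $\ell_w^j$ is the limit in $V^*$ of functionals $a(v_k,\cdot)$ with $v_k\in V$. Then $\ell_y^j(v_k)\to(\ell_y^j,\ell_w^j)$, locally uniformly in $y$ by \eqref{ellbound}. So $S_\Sigma$ is harmonic in $y$ and, by symmetry, in $w$. Being locally bounded, it is locally Lipschitz by the interior gradient estimate. It therefore solves $(\Delta_y+\Delta_w)S_\Sigma=0$ in the sense of distributions, and Weyl's lemma applies.
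\end{proof}

\subsection{The three spheres inequality and the chain}

\begin{proof}[Proof of Lemma \ref{three}]
By scaling we may take $\rho=1$. Expanding $u$ in homogeneous harmonic polynomials, we have $I(r):=\int_{\B_r}u^2=\sum_kc_kr^{2k+2n}$ for $r\le25$, with $c_k\ge0$. By the Cauchy--Schwarz inequality, $I(5)^2\le I(1)I(25)$. The mean value property on unit balls gives $\sup_{\B_4}u^2\le CI(5)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{chain}]
Let $Q$ be a point of $\Gamma$ at which $x_n$ is largest. Then $\nu(Q)=e_n$ and $\dist(Q+te_n,\Gamma)=t$ for $t>0$. The point $y_0=Q+3De_n$ has the required distances from the points of $\Omega$. Consider the set
\[
Z=\{z+r_1\nu(z): z\in\Gamma\}\cup\{Q+te_n: r_1\le t\le3D\}.
\]
It is connected, since its two parts are connected and share a point. It has diameter at most $6D$, and $\delta\ge\kappa r_1$ on $Z$ by Lemma \ref{geo} ii). Cover $Z$ by at most $C\lambda^{-n}$ open balls of radius $\lambda\kappa r_1/2$ centred in $Z$. By connectedness, any two of these balls are linked by a sequence of distinct balls of the cover, each meeting the next. Through their centres we go from $y_0$ to $P+r_1\nu(P)$ in at most $C\lambda^{-n}$ steps, each of length at most $\lambda\kappa r_1$.

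We continue through the points $P+t_i\nu(P)$, where $t_i=(1-\lambda\kappa)^ir_1$, and end as soon as $t_i\le h$. This takes at most $1+(\lambda\kappa)^{-1}\log(r_1/h)$ further steps. Their lengths are $\lambda\kappa t_i\le\lambda\,\delta(P+t_i\nu(P))$, again by Lemma \ref{geo} ii).
\end{proof}

\section{Proof of Proposition \ref{lower}}\label{seclower}

We test the functionals $\ell_y^j$ on a small bump placed on the inner face of the crack. All $n$ dipoles are used together, so that the position of $y$ relative to the tangent plane plays no role.

\begin{proof}[Proof of Proposition \ref{lower}]
Let $0<\delta=\delta(y)\le r_1$. Lemma \ref{geo} iii), applied at a point of $\Sigma$ nearest to $y$, gives $z\in\Sigma$ such that
\[
\delta\le|z-y|\le2\delta,\qquad\Gamma\cap B_{\kappa\delta}(z)\subset\Sigma .
\]
Let $r=s\delta$, where $0<s\le\kappa$ will be fixed below. Until then the constants do not depend on $s$. Put
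\[
\phi(x)=\max\Big\{1-\frac{|x-z|}r,\,0\Big\},\qquad
v=\begin{cases}\phi&\mbox{in }\Omega^-,\\ 0&\mbox{in }\Omega^+.\end{cases}
\]
Since $\phi$ vanishes on $\Gamma\setminus\Sigma$ and $\overline{\Omega^-}\subset\Omega$, we have $v\in V$, with $v^-=\phi$ and $v^+=0$. By Lemma \ref{geo} i) and ii),
\begin{equation}\label{bump}
a(v,v)\le Cr^{n-2},\qquad\tau:=\int_\Sigma\phi\,d\sigma\ge cr^{n-1},\qquad\Big|\int_\Sigma\phi\,\nu\,d\sigma\Big|\ge\kappa\tau .
\end{equation}

The Jacobian matrix of $p_y=(p_y^1,\dots,p_y^n)$ is
\[
A(x)=|x-y|^{-n}(\mathrm{Id}-n\,\omega\otimes\omega),\qquad\omega=\frac{x-y}{|x-y|}.
\]
The symmetric matrix in parentheses has eigenvalues $1$ and $1-n$. Therefore $|A(z)\xi|\ge(2\delta)^{-n}|\xi|$ for all $\xi\in\R^n$. In $B_r(z)$ we have $|x-y|\ge\delta/2$, and hence
\[
|A(x)-A(z)|\le Cr\delta^{-n-1}=Cs\delta^{-n},\qquad|p_y(x)|\le C\delta^{1-n}.
\]
By \eqref{ell}, the vector $L=(\ell_y^1(v),\dots,\ell_y^n(v))$ equals
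\[
A(z)\int_\Sigma\phi\,\nu\,d\sigma+\int_\Sigma\phi\,\big(A-A(z)\big)\nu\,d\sigma+\int_\Sigma\gamma^-\phi\,p_y\,d\sigma ,
\]
so that
\[
|L|\ge\tau\delta^{-n}\big(2^{-n}\kappa-Cs-C\delta\big).
\]
Fix $s$ and $\overline\delta\le r_1$, depending only on the a priori data, so that the last factor is at least $2^{-n-1}\kappa$ for $\delta\le\overline\delta$. Then \eqref{bump} yields
\[
\sum_j\|\ell_y^j\|^2\ge\frac{|L|^2}{a(v,v)}\ge c\,\frac{r^{2n-2}\delta^{-2n}}{r^{n-2}}\ge c\,\delta^{-n}.
\]
Together with \eqref{S} and \eqref{bbound}, this gives $S_\Sigma(y,y)\ge c\delta^{-n}-C\delta^{1-n}$. Decreasing $\overline\delta$ once more completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABRV} G. Alessandrini, E. Beretta, E. Rosset, S. Vessella, Optimal stability for inverse elliptic boundary value problems with unknown boundaries, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 29 (2000), 755--806.

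\bibitem{ADB} G. Alessandrini, E. DiBenedetto, Determining 2-dimensional cracks in 3-dimensional bodies: uniqueness and stability, \emph{Indiana Univ. Math. J.} 46 (1997), 1--82.

\bibitem{ADC} G. Alessandrini, M. Di Cristo, Stable determination of an inclusion by boundary measurements, \emph{SIAM J. Math. Anal.} 37 (2005), 200--217.

\bibitem{ADMR} G. Alessandrini, M. Di Cristo, A. Morassi, E. Rosset, Stable determination of an inclusion in an elastic body by boundary measurements, \emph{SIAM J. Math. Anal.} 46 (2014), 2692--2729; unabridged version, arXiv:1306.3349.

\bibitem{AS} G. Alessandrini, E. Sincich, Cracks with impedance, stable determination from boundary data, \emph{Indiana Univ. Math. J.} 62 (2013), 947--989. Statements are numbered as in arXiv:1207.5996.

\bibitem{BHP} M. Br\"uhl, M. Hanke, M. Pidcock, Crack detection using electrostatic measurements, \emph{M2AN Math. Model. Numer. Anal.} 35 (2001), 595--605.

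\bibitem{BV} K. Bryan, M. Vogelius, A review of selected works on crack identification, in \emph{Geometric Methods in Inverse Problems and PDE Control}, IMA Vol. Math. Appl. 137, Springer, 2004, 25--46.

\bibitem{E} M. Eller, Identification of cracks in three-dimensional bodies by many boundary measurements, \emph{Inverse Problems} 12 (1996), 395--408.

\bibitem{FMRS} S. Foschiatti, A. Morassi, E. Rosset, E. Sincich, Identification of an inclusion from local Cauchy data for time-harmonic elastic waves, arXiv:2606.16381.

\bibitem{FV} A. Friedman, M. Vogelius, Determining cracks by boundary measurements, \emph{Indiana Univ. Math. J.} 38 (1989), 527--556.

\bibitem{Ik1} M. Ikehata, Inverse crack problem and probe method, \emph{Cubo} 8 (2006), 29--40.

\bibitem{Ik2} M. Ikehata, Extracting discontinuity using the probe and enclosure methods, arXiv:2006.12728.

\bibitem{Is} V. Isakov, On uniqueness of recovery of a discontinuous conductivity coefficient, \emph{Comm. Pure Appl. Math.} 41 (1988), 865--877.

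\bibitem{W} W. Wang, Stability for an inverse Signorini obstacle problem, arXiv:2612.11462.

\end{thebibliography}

\end{document}
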